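\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{float}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\alph*)}

\newcommand{\Asup}{\mathcal{A}_{\sup}}
\newcommand{\Anosup}{\mathcal{A}_{no\sup}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EO}{\mathbb{E}_{\F_0}}
\newcommand{\PO}{\mathbb{P}_{\F_0}}
\newcommand{\pF}{_{p,\F_0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the concave stochastic\\ Bihari-LaSalle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
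\maketitle

\begin{abstract}
We give a short proof of the stochastic Bihari-LaSalle inequalities for concave
nonlinearities due to Geiss (2022), including the weak $L^1$ estimates and the
sharpness of the constants.

A moving tangent line of $x\mapsto x^p$ turns an inequality with running supremum
and $p$-integrable forcing term into an inequality without supremum and with
integrable forcing term. For the latter it is enough to take expectations. No
Lenglart type estimate is needed, and a single example shows that all the constants
are sharp.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60G44, 60H10, 60E15, 34K50

\tableofcontents

\section{Introduction}

In this article we give a new proof of the main theorem of Geiss
\cite[Theorem 3.1]{GeissConcave}. We first recall where the inequalities in question
come from and how they have been proved so far. Then we explain our argument and its
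sources.

\bigskip
\textbf{Path-dependent SDEs as motivation:}
Consider two solutions of a path-dependent SDE whose coefficients obey a one-sided
non-Lipschitz condition. By It\^o's formula, their squared distance $X$ satisfies an
inequality of the form
\begin{equation}\label{eq:sup}
X_t\le \int_{(0,t]}\eta(X^*_{s^-})\,\dd A_s+M_t+H_t .
\end{equation}
Here $X^*$ is the running supremum, $M$ is a local martingale, and $\eta$, $A$, $H$
are non-decreasing. For equations without memory one arrives at
\begin{equation}\label{eq:nosup}
X_t\le \int_{(0,t]}\eta(X_{s^-})\,\dd A_s+M_t+H_t .
\end{equation}
A one-sided condition says little about the size of $M$, so one looks for bounds on
$\E[(X_T^*)^p]$, $p\in(0,1)$, in which $M$ does not appear. If $\eta$ is concave, $A$
is deterministic and $H$ is integrable, then \eqref{eq:nosup} is easy to handle by
taking expectations. There are two real obstacles: the supremum in \eqref{eq:sup},
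and forcing terms $H$ which only have a $p$-th moment.

\bigskip
\textbf{Results in the literature:}
For $\eta(x)=x$, inequality \eqref{eq:sup} was treated by von Renesse and Scheutzow
\cite{RenesseScheutzow} and Mehri and Scheutzow \cite{MehriScheutzow}, and
\eqref{eq:nosup} by Scheutzow \cite{Scheutzow} and Xie and Zhang \cite{XieZhang}.
Geiss obtained sharp constants, for convex $\eta$ in \cite{GeissConvex} and for
concave $\eta$ in \cite{GeissConcave}.

The proof in \cite{GeissConcave} is the only proof of the concave theorem known to
us. It starts from an extension of Lenglart's inequality \cite{Lenglart} with six
cases, which is imported from \cite[Lemma 4.5]{GeissConvex}. This estimate is applied
at every level $u>0$ and integrated over $u$, in different ways for \eqref{eq:sup} and
\eqref{eq:nosup}. Sharpness is imported from \cite[Theorems 3.5 and 3.7]{GeissConvex}.

\bigskip
\textbf{Results of this article:}
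We remove both obstacles by one change of variables, which reduces the theorem to the
easy case. To see the idea, suppose that $H>0$ is constant and that $A$ and $M$ are
continuous. Let $N$ be the right-hand side of \eqref{eq:sup} and let $S=N^*$. Evaluate
at $N$ the tangent line of $x\mapsto x^p$ at the point $S$:
\begin{equation}\label{eq:U}
U:=(1-p)S^p+pS^{p-1}N .
\end{equation}
Since $S$ only grows when $N=S$, the terms in $\dd S$ cancel and
$\dd U=pS^{p-1}\dd N$. The drift of $U$ is therefore bounded by a function of $S$, and
$S$ is bounded by the \emph{current} value of $U$, because $(1-p)S^p\le U$. So $U$
satisfies an inequality of type \eqref{eq:nosup}. For general $H$ we let the point of
tangency move in addition by $\dd H/p$. The forcing term of $U$ is then at most
$(H/p)^p$, which is integrable. This is Lemma \ref{lem:tangent}, and its proof is a
single application of It\^o's formula.

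The theorem itself is not new. The proof does give slightly more than
\cite[Theorem 3.1]{GeissConcave}, see Remark \ref{rmk:more}.

\bigskip
\textbf{Ideas taken from earlier work:}
For $S=N^*$, the process \eqref{eq:U} is of the type introduced by Az\'ema and Yor
\cite{AzemaYor}. Such expressions underlie the pathwise proofs of Doob's inequalities
\cite{Acciaio,OST}. Applying It\^o's formula to a special function is Burkholder's
method. Ba\~nuelos and Os\k{e}kowski \cite{BO} used it for $p<1$ to compare the
supremum and infimum of a supermartingale without negative jumps, and their result
enters the stochastic Gronwall inequality of \cite{Hudde}. Our point of tangency is
defined by Skorokhod's reflection formula. The expression \eqref{eq:U} is also
implicit in \cite{GeissConcave}: the auxiliary function $y(t)$ in the proof of
Theorem 3.1\,b) there is the conditional mean of \eqref{eq:U} with $(N,S)$ replaced by
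$(X,X^*)$, and our factor $1/p$ corresponds to the choice $\lambda=p$ there. The first
moment estimate in Lemma \ref{lem:mean} and its use for weak $L^1$ bounds follow
\cite{XieZhang,GeissConcave}. The replacement of an integrable $H$ by a constant plus
a martingale is taken from \cite{GeissConvex}. Our example for sharpness is a variant
of the constructions in \cite{BO,GeissScheutzow,GeissConvex}, and we claim no novelty
for its mechanism. What we add is the reduction in Lemma \ref{lem:tangent}.

\section{Notation, assumptions and overview}

Throughout, $(\Omega,\F,\PP,(\F_t)_{t\ge0})$ satisfies the usual conditions and
$p\in(0,1)$ is fixed. We keep most of the notation of \cite{GeissConcave}.

\subsection{Notation and constants}

\textbf{Constants:} We set
\[
\beta:=(1-p)^{-1},\qquad \alpha_1:=(1-p)^{-1/p},\qquad \alpha_2:=p^{-1}.
\]

\noindent\textbf{Processes and quasinorms:}
We write $X_t^*:=\sup_{s\le t}X_s$, $X^*_{t^-}:=\sup_{s<t}X_s$ and
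$\Delta M_t:=M_t-M_{t^-}$, and $M^\tau$ is the process $M$ stopped at $\tau$.
Conditioning on $\F_0$ is indicated by $\EO$ and $\PO$. For $Y\ge0$ and $q\in(0,1]$ let
$\|Y\|_q:=\E[Y^q]^{1/q}$ and $\|Y\|_{q,\F_0}:=\EO[Y^q]^{1/q}$.

\medskip
\noindent\textbf{Functions:}
The function $\eta\colon[0,\infty)\to[0,\infty)$ is always continuous, non-decreasing
and positive on $(0,\infty)$. For $x>0$ and $a\ge0$ let
\[
\eta_p(x):=\frac{p}{1-p}\,\eta(x^{1/p})\,x^{1-1/p},\qquad
G(x):=\int_1^x\frac{\dd u}{\eta(u)},\qquad
\Phi_a(x):=G^{-1}\big(G(x)+a\big).
\]
We use $\Phi_a$ only when $\eta$ or $\eta_p$ is concave. Then $\eta$ grows at most
linearly, so $G(\infty)=\infty$ and $\Phi_a$ is well defined, continuous and
increasing. It does not change if a constant is added to $G$. We put
$\Phi_a(0):=\lim_{x\downarrow0}\Phi_a(x)$, which agrees with the convention of
\cite{GeissConcave}. For $\eta(x)=x$ we have $\Phi_a(x)=\e^ax$.

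\subsection{Assumptions}

\begin{defi}[Assumptions $\Asup$ and $\Anosup$]
Suppose that
\begin{itemize}[itemsep=0pt]
\item $X\ge0$ is adapted and right-continuous,
\item $A$ is deterministic, c\`adl\`ag and non-decreasing, with $A_0=0$,
\item $H\ge0$ is adapted, c\`adl\`ag and non-decreasing,
\item $M$ is a c\`adl\`ag local martingale with $M_0=0$.
\end{itemize}
Then $(X,A,H,M)$ and $\eta$ satisfy $\Asup$ if \eqref{eq:sup} holds a.s.\ for each
$t\ge0$. They satisfy $\Anosup$ if $X$ is c\`adl\`ag and \eqref{eq:nosup} holds a.s.\
for each $t\ge0$.
\end{defi}

\noindent Some of the estimates require the additional condition
\begin{equation}\label{eq:P}
H\text{ is predictable}\qquad\text{or}\qquad \Delta M\ge0. \tag{P}
\end{equation}

\begin{remark}[Stopping]\label{rmk:stop}
By right-continuity, outside a single null set \eqref{eq:nosup} holds for all $t$,
respectively \eqref{eq:sup} holds for all $t$ with $X_t^*<\infty$. (Under $\Asup$ we do
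not know in advance that $X^*$ is finite, and we read $\eta(\infty)$ as $\sup\eta$.) Let
\[
\sigma_u:=\inf\{t\ge0\mid X_t>u\},\qquad u>0 .
\]
Stopping $X$, $H$ and $M$ at $\sigma_u$ or at a deterministic time, while keeping $A$,
thus preserves each of $\Asup$, $\Anosup$ and \eqref{eq:P}. The paths of
$X^{\sigma_u}$ are bounded.
\end{remark}

\subsection{Overview of the proof}

Table \ref{table} shows which argument yields which part of the theorem.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.7cm}|p{5.6cm}|p{3.6cm}|}
\hline
Assertion & Proof in \cite{GeissConcave} & Proof in this article\\ \hline
Estimates for concave $\eta_p$
& Lenglart type lemma from \cite{GeissConvex}, integrated over all levels; separate
arguments for $\Asup$ and $\Anosup$
& Lemma \ref{lem:tangent}, then Lemma \ref{lem:mean}\\ \hline
Estimates for concave $\eta$
& First moments; announcing sequences for predictable $H$
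& Lemma \ref{lem:mean}\\ \hline
Sharpness & Quoted from two theorems of \cite{GeissConvex}
& One example, Section \ref{sec:sharp}\\ \hline
\end{tabular}
\caption{Comparison of the two proofs}\label{table}
\end{table}

\section{Main results: Stochastic Bihari-LaSalle inequalities}

The next two theorems together contain all assertions of
\cite[Theorem 3.1]{GeissConcave}.

\subsection{Estimates for concave \texorpdfstring{$\eta$}{eta} and deterministic
\texorpdfstring{$A$}{A}}

\begin{theorem}[Geiss's concave stochastic Bihari-LaSalle inequalities]\label{thm:main}
Let $T\ge0$.
\begin{enumerate}
\item If $\Asup$ holds and $\eta_p$ is concave and non-decreasing, then
\begin{align}
\|X_T^*\|\pF&\le\Phi_{\beta A_T}\big(\alpha_1\alpha_2\|H_T\|\pF\big)
&&\text{if \eqref{eq:P} holds and }\E[H_T^p]<\infty,\label{eq:a1}\\
\|X_T^*\|\pF&\le\Phi_{\beta A_T}\big(\alpha_1\|H_T\|_{1,\F_0}\big)
&&\text{if }\E[H_T]<\infty.\label{eq:a2}
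\end{align}
\item If $\Anosup$ holds and $\eta_p$ is concave and non-decreasing, then
\begin{equation}\label{eq:b1}
\|X_T^*\|\pF\le\alpha_1\Phi_{A_T}\big(\alpha_2\|H_T\|\pF\big)
\qquad\text{if \eqref{eq:P} holds and }\E[H_T^p]<\infty.
\end{equation}
If $\Anosup$ holds and $\eta$ is concave, then for all $u,w>0$
\begin{align}
\|X_T^*\|\pF&\le\alpha_1\Phi_{A_T}\big(\|H_T\|_{1,\F_0}\big)
&&\text{if }\E[H_T]<\infty,\label{eq:b2}\\
\PO[X_T^*>u]&\le u^{-1}\Phi_{A_T}\big(\EO[H_T]\big)
&&\text{if }\E[H_T]<\infty,\label{eq:w1}\\
\PO[X_T^*>u]&\le u^{-1}\Phi_{A_T}\big(\EO[H_T\wedge w]\big)+\PO[H_T\ge w]
&&\text{if \eqref{eq:P} holds.}\label{eq:w2}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:more}
For $\Delta M\ge0$, estimate \eqref{eq:w2} is stated without proof in
\cite[Remark 3.2]{GeissConcave}. Our proof also shows that $\alpha_2\|H_T\|\pF$ can be
lowered to $\|H_0+\alpha_2(H_T-H_0)\|\pF$ in \eqref{eq:a1} and \eqref{eq:b1}.
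\end{remark}

\subsection{Sharpness of the constants}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\eta(x)=x$ and $a\ge0$. Consider all $T>0$ and all $(X,A,H,M)$, on spaces with
trivial $\F_0$, which satisfy $\Asup$ with $A_T=a$, continuous $M$, and bounded
predictable $H$ with $\E[H_T]>0$. Over this class,
\[
\sup\frac{\|X_T^*\|_p}{\|H_T\|_p}=\alpha_1\alpha_2\,\e^{\beta a},
\qquad
\sup\frac{\|X_T^*\|_p}{\|H_T\|_1}=\alpha_1\e^{\beta a}.
\]
For $a=0$ the suprema are approached by c\`adl\`ag processes $X$ with $A\equiv0$, and
these satisfy $\Anosup$ for every $\eta$.
\end{theorem}

Both alternatives in \eqref{eq:P} hold in this class. The case $a=0$ thus shows that
$\alpha_1$ and $\alpha_1\alpha_2$ are sharp in all cases of
\eqref{eq:a1}--\eqref{eq:b2}. Letting $a\to\infty$ shows that $\beta$ cannot be lowered
in \eqref{eq:a1} or \eqref{eq:a2}, even at the cost of a larger factor in front of the
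norm of $H_T$.

\section{Proofs}

Besides optional stopping and It\^o's formula \cite[Theorem I.4.57]{JS}, we need one
fact from stochastic calculus. Let $C$ be adapted, c\`adl\`ag and non-decreasing, so that
$[C,M]_t=\sum_{0<s\le t}\Delta C_s\Delta M_s$. If $C$ is predictable, then $[C,M]$ is a
local martingale (Yoeurp's lemma, see \cite[Proposition I.4.49]{JS}). If
$\Delta M\ge0$, then $[C,M]\ge0$. In either case,
\begin{equation}\label{eq:bracket}
-[C,M]\ \text{ is bounded above by a c\`adl\`ag local martingale starting in }0 .
\end{equation}
Condition \eqref{eq:P} is used only through \eqref{eq:bracket}.

\subsection{A first moment estimate}

\begin{lemma}\label{lem:mean}
Let $\Anosup$ hold with concave $\eta$ and $\E[H_T]<\infty$. Then
$\EO[X_\tau]\le\Phi_{A_T}(\EO[H_T])$ for every stopping time $\tau\le T$.
\end{lemma}

\begin{proof}
Let $h>0$ be rational, let $\Gamma\in\F_0$ be a non-null subset of $\{\EO[H_T]\le h\}$,
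and write $\E':=\E[\,\cdot\mid\Gamma]$. As $h$ and $\Gamma$ are arbitrary, it suffices to
prove $\E'[X_\tau]\le\Phi_{A_T}(h)$. By localization and Fatou's lemma we may assume that
$M^\tau$ is a martingale and that $X_{s^-}$ is bounded by a constant for $0<s\le\tau$.
Taking expectations in \eqref{eq:nosup} gives, for $t\le T$,
\[
\E'[X_{t\wedge\tau}]\le y(t):=h+\int_{(0,t]}
\E'\big[\eta(X_{s^-})\one_{\{s\le\tau\}}\big]\,\dd A_s<\infty .
\]
Fatou's lemma yields $\E'[X_{s^-}\one_{\{s\le\tau\}}]\le y(s^-)$, so by Jensen's inequality
the integrand is at most $\eta(y(s^-))$. We conclude as Bihari \cite{Bihari} and LaSalle
\cite{LaSalle} do. Since $G$ is concave, the jump terms in the chain rule for $G(y)$ are
non-positive, and
\[
G(y(T))-G(h)\le\int_{(0,T]}\frac{\dd y(s)}{\eta(y(s^-))}\le A_T .\qedhere
\]
\end{proof}

\subsection{Removing the supremum}

To treat both assumptions at once, let $\kappa:=1-p$ when we work with \eqref{eq:sup} and
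$\kappa:=1$ when we work with \eqref{eq:nosup}. Define
\[
B:=H_0+\frac{H-H_0}{p},\qquad\qquad
\tilde\eta(v):=(1-p)\,\eta_p(v/\kappa),\quad v>0 .
\]

\begin{lemma}\label{lem:tangent}
Let $\Asup$ or $\Anosup$ hold, together with \eqref{eq:P}. Assume that $\eta_p$ is
non-decreasing, that $X$ has locally bounded paths, and that $H_0\ge\varepsilon$ for a
constant $\varepsilon>0$. Then there are an adapted c\`adl\`ag process $U>0$ and a
c\`adl\`ag local martingale $\tilde M$ with $\tilde M_0=0$ such that
\begin{equation}\label{eq:tangent}
(1-p)(X_t^*)^p\ \le\ U_t\ \le\ \int_{(0,t]}\tilde\eta(U_{s^-})\,\dd A_s+\tilde M_t+B_t^p
\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the integral term in \eqref{eq:sup} or \eqref{eq:nosup}, and set
\[
N:=I+M+H,\qquad L_t:=\sup_{s\le t}\,(N_s-B_s),\qquad S:=B+L,\qquad
U:=(1-p)S^p+pS^{p-1}N .
\]
We have $L_0=0$ because $N_0=B_0$. The process $S$ is non-decreasing, with
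$S\ge B\ge\varepsilon$ and $S\ge N\ge X\ge0$. In particular $S\ge X^*$.

\medskip\noindent
\textbf{Step 1: Pointwise bounds.}
A concave function lies below its tangents, so $N^p\le U$. From $0\le N\le S$ we get
$(1-p)S^p\le U\le S^p$, which proves the first inequality in \eqref{eq:tangent}.
Moreover, $X\le U^{1/p}\le S$. Hence
\begin{align*}
pS^{p-1}\eta(X^*)&\le pS^{p-1}\eta(S)=(1-p)\eta_p(S^p)\le\tilde\eta(U)
&&\text{if }\kappa=1-p,\\
pS^{p-1}\eta(X)&\le pU^{1-1/p}\eta(U^{1/p})=\tilde\eta(U)
&&\text{if }\kappa=1 .
\end{align*}
Passing to left limits, we obtain in both cases
\begin{equation}\label{eq:drift}
\int_{(0,t]}pS_{s^-}^{p-1}\,\dd I_s\le\int_{(0,t]}\tilde\eta(U_{s^-})\,\dd A_s .
\end{equation}

\noindent
\textbf{Step 2: It\^o's formula.}
Let $Y:=N-pB=I+M+(1-p)H_0$. Then $U-B^p=F(Y,B,L)$, where
\[
F(y,b,\ell):=(1-p)z^p+pz^{p-1}x-b^p\qquad\text{with }x:=y+pb,\quad z:=b+\ell .
\]
The function $F$ is smooth on $\{b>0,\,z>0\}$ and affine in $y$, and
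\[
F_y=pz^{p-1},\qquad
F_b=p\big(z^{p-1}-b^{p-1}\big)-p(1-p)z^{p-2}x,\qquad
F_\ell=p(1-p)z^{p-2}(z-x).
\]
Thus $F_b\le0$ if $x,\ell\ge0$, and $F_\ell\le0$ if $z\le x$. The processes $B$ and $L$
are non-decreasing, with continuous parts $B^c$ and $L^c$. Since $F_{yy}=0$ and
$U_0=B_0^p$, It\^o's formula reads
\[
U_t-B_t^p=\int_{(0,t]}pS_{s^-}^{p-1}\,\dd Y_s+\int_0^tF_b\,\dd B^c_s
+\int_0^tF_\ell\,\dd L^c_s
+\sum_{0<s\le t}\Big(\Delta(U-B^p)_s-pS_{s^-}^{p-1}\Delta Y_s\Big),
\]
where $F_b$ and $F_\ell$ are evaluated at $(Y_s,B_s,L_s)$. The second integral is
non-positive. The third vanishes, because the running supremum $L$ grows only at times
when $L=N-B$, that is, when $z=x$.

To bound a jump at time $s$, we move the arguments of $F$ from their left limits to
their new values in the order $b$, $y$, $\ell$.
\begin{itemize}[itemsep=0pt]
\item While $b$ increases, we have $x\ge N_{s^-}\ge0$, so $F$ does not increase.
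\item Moving $y$ changes $F$ by exactly $p(S_{s^-}+\Delta B_s)^{p-1}\Delta Y_s$.
\item If $\ell$ moves at all, then $S_s=N_s$. So $z\le x$ on the way, and $F$ does not
increase.
\end{itemize}
The summand at time $s$ is therefore at most
$-\gamma_s\Delta Y_s\le-\gamma_s\Delta M_s$, where
\[
\gamma_s:=pS_{s^-}^{p-1}-p(S_{s^-}+\Delta B_s)^{p-1}\in[0,\varepsilon^{p-2}\Delta B_s].
\]
With the finite non-decreasing process $C_t:=\sum_{0<s\le t}\gamma_s$ we arrive at
\[
U_t\le B_t^p+\int_{(0,t]}pS_{s^-}^{p-1}\,\dd I_s
+\int_{(0,t]}pS_{s^-}^{p-1}\,\dd M_s-[C,M]_t .
\]
The integral with respect to $M$ is a local martingale, as its integrand is bounded. If
$H$ is predictable, then so are $\gamma$ and $C_t=C_{t^-}+\gamma_t$. Hence
\eqref{eq:bracket} applies in both cases of \eqref{eq:P}, and together with
\eqref{eq:drift} it gives \eqref{eq:tangent}.
\end{proof}

\subsection{Proof of the estimates (Theorem \ref{thm:main})}

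\begin{proof}
\textbf{Proof of \eqref{eq:a1} and \eqref{eq:b1}:}
We show that
\begin{equation}\label{eq:master}
\|X_T^*\|\pF\le\alpha_1\kappa^{1/p}\,\Phi_{A_T/\kappa}\big(\kappa^{-1/p}\|B_T\|\pF\big).
\end{equation}
Since $B\le\alpha_2H$, this gives \eqref{eq:a1} for $\kappa=1-p$ and \eqref{eq:b1} for
$\kappa=1$.

We may assume that $X$ has bounded paths: stopping at $\sigma_n$ as in Remark
\ref{rmk:stop} does not increase $B_T$, and $X^*_{T\wedge\sigma_n}\uparrow X_T^*$ as
$n\to\infty$. We may also assume $H_0\ge\varepsilon$, by passing to $H+\varepsilon$ and
letting $\varepsilon\downarrow0$ at the end. Extend the concave non-decreasing function
$\tilde\eta$ continuously to $0$. By Lemma \ref{lem:tangent}, $(U,A,B^p,\tilde M)$ and
$\tilde\eta$ satisfy $\Anosup$, and $B_T^p$ is integrable. The function
$v\mapsto\kappa G((v/\kappa)^{1/p})$ is a primitive of $1/\tilde\eta$, so Lemma
\ref{lem:mean} states that
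\[
\kappa\, G\big((\EO[U_T]/\kappa)^{1/p}\big)\le
\kappa\, G\big((\EO[B_T^p]/\kappa)^{1/p}\big)+A_T .
\]
Since $\|X_T^*\|\pF\le\alpha_1\EO[U_T]^{1/p}$ by \eqref{eq:tangent}, this is
\eqref{eq:master}.

\medskip\noindent
\textbf{Proof of \eqref{eq:a2}:}
Stop $X$, $H$ and $M$ at $T$. Replace $H_t$ by $\EO[H_T]$, and replace $M_t$ by
$M_t+\E[H_T\mid\F_t]-\EO[H_T]$. This preserves $\Asup$, because
$H_t\le\E[H_T\mid\F_t]$. The new $H$ is constant in time, hence predictable and equal to
$B$. Now apply \eqref{eq:master} with $\kappa=1-p$.

\medskip\noindent
\textbf{Proof of \eqref{eq:w1} and \eqref{eq:b2}:}
Let $D:=\Phi_{A_T}(\EO[H_T])$. On $\{X_T^*>u\}$ we have $X_{T\wedge\sigma_u}\ge u$. So
Lemma \ref{lem:mean} gives $\PO[X_T^*>u]\le D/u$, which is \eqref{eq:w1}. Integrating,
we get \eqref{eq:b2}:
\[
\EO[(X_T^*)^p]\le\int_0^\infty pu^{p-1}\min\{1,D/u\}\,\dd u=\frac{D^p}{1-p}.
\]

\noindent
\textbf{Proof of \eqref{eq:w2}:}
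Let $\tau:=\inf\{t\ge0\mid H_t\ge w\}$, $C:=\one_{\{H\ge w\}}=\one_{[\tau,\infty)}$ and
$X':=X\one_{[0,\tau)}$. Then
\[
X'_t\le\int_{(0,t]}\eta(X'_{s^-})\,\dd A_s+M^\tau_t-[C,M]_t+H_t\wedge w .
\]
Indeed, for $t<\tau$ this is \eqref{eq:nosup}. For $t\ge\tau$ the left-hand side is $0$.
The right-hand side is at least $w$ if $\tau=0$. If $\tau>0$, then
$M^\tau_t-[C,M]_t=M_{\tau^-}$, and the left limit of \eqref{eq:nosup} at $\tau$ shows that
the right-hand side is at least $X_{\tau^-}\ge0$.

If $H$ is predictable, so is $C$. By \eqref{eq:bracket}, $(X',A,H\wedge w,M')$ thus
satisfies $\Anosup$ for some local martingale $M'$. Apply \eqref{eq:w1} to these
processes, and note that $X'=X$ on $[0,T]$ unless $H_T\ge w$.
\end{proof}

\subsection{Proof of sharpness (Theorem \ref{thm:sharp})}\label{sec:sharp}

\begin{proof}
The upper bounds are \eqref{eq:a1} and \eqref{eq:a2}. For the lower bounds we play a
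sequence of fair games, whose stakes are paid first by $H$ and then by the integral term.

\medskip\noindent
\textbf{The games:}
Let $W^1,W^2,\dots$ be independent Brownian motions. Set $Z^k:=1$ on $[0,k]$, $Z^k:=0$ on
$[k+1,\infty)$, and
\[
Z^k_t:=\exp\big(W^k_r-r/2\big)\quad\text{with }r=\frac{t-k}{k+1-t},\qquad k<t<k+1 .
\]
The $Z^k$ are continuous local martingales in the usual augmentation of the filtration
they generate. Optional stopping gives $\PP[\sup_tZ^k_t\ge x]=1/x$ for $x\ge1$. So the
variables $\xi_k:=1/\sup_tZ_t^k$ are independent and uniform on $(0,1)$, and
\begin{equation}\label{eq:pareto}
\E[\xi_k^{-p}\mid\xi_k\le x]=\beta x^{-p},\qquad 0<x\le1 .
\end{equation}
Fix integers $m,n\ge1$ with $\delta:=a/n\le1$, and let $T:=m+n+1$. Given stakes
$c_1,\dots,c_{m+n}\ge0$, where $c_k$ is a function of $\xi_1,\dots,\xi_{k-1}$, put
\[
M:=\sum_k c_k(Z^k-1),\qquad X_t:=M_t+\sum_{k\le t}c_k .
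\]
Then $M$ is a continuous local martingale. We have $X=c_kZ^k$ on $[k,k+1)$, with supremum
$c_k/\xi_k$ there, and $X=0$ outside $[1,T)$.

\medskip\noindent
\textbf{The stakes:}
Fix $q\in(p,1)$ and let $K:=\min\{k\ge1\mid\xi_k\le q/k\}$. Since
$\PP[K>k]=\prod_{j\le k}(1-q/j)\le k^{-q}$, we have $\E[K^p]<\infty$. Choose
\[
c_k:=\one_{\{K\ge k\}}\quad\text{for }k\le m,\qquad\qquad
c_k:=\delta X^*_{k^-}\quad\text{for }m<k\le m+n .
\]
Let $H_t:=\sum_{k\le t\wedge m}c_k$, which is bounded and predictable, with
$H_T=K\wedge m$. Let $A$ be the step function with jumps of size $\delta$ at
$m+1,\dots,m+n$. Then $A_T=a$, and \eqref{eq:sup} holds with equality for $\eta(x)=x$.

\medskip\noindent
\textbf{The moments:}
After the first $m$ games, $X^*$ equals $R_m:=\max_{k\le K\wedge m}\xi_k^{-1}$. Each later
game multiplies $X^*$ by the independent factor $\max\{1,\delta/\xi_k\}$. By
\eqref{eq:pareto}, its $p$-th moment is $1-\delta+\beta\delta=1+p\beta\delta$. Hence
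\[
\|X_T^*\|_p=(1+p\beta a/n)^{n/p}\,\|R_m\|_p\ \longrightarrow\ \e^{\beta a}\|R_m\|_p
\qquad\text{as }n\to\infty .
\]
For $m=1$ we have $H_T=1$ and $\|R_1\|_p=\beta^{1/p}=\alpha_1$. This gives the second
supremum. For the first one, we use $\|H_T\|_p\le\|K\|_p$ and, by monotone convergence and
\eqref{eq:pareto},
\[
\lim_{m\to\infty}\E[R_m^p]\ge\E[\xi_K^{-p}]=\beta q^{-p}\,\E[K^p].
\]
So the first supremum is at least $\alpha_1q^{-1}\e^{\beta a}$, and we let $q\downarrow p$.
Finally, $X$ is c\`adl\`ag, and $A\equiv0$ if $a=0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Acciaio}
B.~Acciaio, M.~Beiglb\"ock, F.~Penkner, W.~Schachermayer and J.~Temme,
A trajectorial interpretation of Doob's martingale inequalities,
\emph{Ann. Appl. Probab.} 23 (2013), 1494--1505.

\bibitem{AzemaYor}
J.~Az\'ema and M.~Yor, Une solution simple au probl\`eme de Skorokhod,
\emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, Springer, 1979,
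90--115.

\bibitem{BO}
R.~Ba\~nuelos and A.~Os\k{e}kowski, Sharp maximal $L^p$-estimates for martingales,
arXiv:1312.5038.

\bibitem{Bihari}
I.~Bihari, A generalization of a lemma of Bellman and its application to uniqueness
problems of differential equations, \emph{Acta Math. Acad. Sci. Hungar.} 7 (1956), 81--94.

\bibitem{GeissConcave}
S.~Geiss, Concave and other generalizations of stochastic Gronwall inequalities,
arXiv:2204.06042 (2022), version of April 2023.

\bibitem{GeissConvex}
S.~Geiss, Sharp convex generalizations of stochastic Gronwall inequalities,
arXiv:2112.05047 (2021), version of April 2023.

\bibitem{GeissScheutzow}
S.~Geiss and M.~Scheutzow, Sharpness of Lenglart's domination inequality and a sharp
monotone version, \emph{Electron. Commun. Probab.} 26 (2021), 1--8.

\bibitem{Hudde}
A.~Hudde, M.~Hutzenthaler and S.~Mazzonetto, A stochastic Gronwall inequality and
applications to moments, strong completeness, strong local Lipschitz continuity, and
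perturbations, arXiv:1903.08727.

\bibitem{JS}
J.~Jacod and A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed.,
Springer, 2003.

\bibitem{LaSalle}
J.~LaSalle, Uniqueness theorems and successive approximations,
\emph{Ann. of Math.} 50 (1949), 722--730.

\bibitem{Lenglart}
E.~Lenglart, Relation de domination entre deux processus,
\emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 171--179.

\bibitem{MehriScheutzow}
S.~Mehri and M.~Scheutzow, A stochastic Gronwall lemma and well-posedness of
path-dependent SDEs driven by martingale noise,
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18 (2021), 193--209.

\bibitem{OST}
J.~Ob\l\'oj, P.~Spoida and N.~Touzi, Martingale inequalities for the maximum via
pathwise arguments, arXiv:1409.6255.

\bibitem{RenesseScheutzow}
M.-K.~von Renesse and M.~Scheutzow, Existence and uniqueness of solutions of stochastic
functional differential equations, \emph{Random Oper. Stoch. Equ.} 18 (2010), 267--284.

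\bibitem{Scheutzow}
M.~Scheutzow, A stochastic Gronwall lemma,
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 16 (2013), 1350019.

\bibitem{XieZhang}
L.~Xie and X.~Zhang, Ergodicity of stochastic differential equations with jumps and
singular coefficients, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020),
175--229.

\end{thebibliography}

\end{document}
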